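\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The periodic table of $n$-categories without base points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng and Gurski showed that triply degenerate tricategories, suitably truncated, are equivalent to commutative monoids, and found that the analogous comparison of doubly degenerate tricategories with braided monoidal categories fails. We extend the first result to all dimensions and find its exact range. The $n$-category of functors between two $k$-degenerate $n$-categories always splits as the product of a space of monoidal functors with the target if and only if $2k\geq n+2$. We also list all the truncations of the totality that agree with the Periodic Table. For fully weak, algebraic doubly degenerate tricategories, which lie just outside this range, we classify the morphisms in all four dimensions. Trimodifications are governed by the double braiding, and the defect in the comparison of Cheng and Gurski is exactly the groupoid of invertible objects of the target.
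\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper takes up the question studied by Cheng and Gurski in \cite{cg1,cg2}: in what sense do degenerate $n$-categories agree with the entries of the Periodic Table of Baez and Dolan \cite{bd}? An $n$-category is $k$-degenerate if it has essentially one cell in each dimension below $k$. Put $m=n-k$. Reading the $k$-cells as objects gives an $m$-category with $k$ compatible multiplications. The table predicts a braided monoidal category when $m=1$ and $k=2$, and a symmetric monoidal $m$-category throughout the \emph{stable range} $k\geq m+2$.

The difficulty lies in the morphisms. Functors and transformations between $n$-categories have components at the degenerate cells, and these components survive the dimension shift as data which the table does not predict.

\subsection*{Totalities of structures}

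The main comparisons in \cite{cg2} are the following.

\begin{itemize}
\item Triply degenerate tricategories form a tricategory, once the perturbations are discarded, and it is triequivalent to the category of commutative monoids.
\item Doubly degenerate tricategories form a full sub-bicategory of the bicategory of tricategories of Garner and Gurski \cite{gg}. This has a comparison functor to braided monoidal categories, which is not a biequivalence.
\end{itemize}

Later work has obtained equivalences by changing the totality, in two ways.

\begin{enumerate}
\item One can use partially strict tricategories and functors. Biequivalences with braided monoidal categories were proved in this way by Cheng and Gurski \cite{cg3} and by Cheng and Corner \cite{cc1}. For semi-strict $n$-degenerate $(n+1)$-categories, the comparison is made on objects in \cite{cc2}.
\item One can add base points and require all morphisms to preserve them. Baez and Shulman \cite{bs} explained that the unwanted data come from the absence of base points. The pointed form of the table was proved in all dimensions by Gepner and Haugseng \cite{gh}. For algebraic tricategories it is the case of the trivial group in the theorem of Jones, Penneys and Reutter \cite{jpr} on $G$-crossed braided categories.
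\end{enumerate}

These results do not describe the unaltered totality, with no base points and all weak morphisms, which is the one that \cite{cg2} set out to understand. That is our subject.

\subsection*{Results}

Write $\Sigma^kA$ for the $k$-degenerate $n$-category obtained from a $k$-tuply monoidal $m$-category $A$. Our first results hold in all dimensions, for weak $n$-categories in the sense of \cite{gh}.

\begin{itemize}
\item In the stable range there is an equivalence of $n$-categories
\[
\Fun(\Sigma^kA,\Sigma^kC)\simeq \Map_\otimes(A,C)\times\Sigma^kC .
\]
Such a splitting fails for every pair $(k,m)$ outside the stable range (Theorem~\ref{split}).
\item The $j$-dimensional truncation of the totality of $k$-degenerate $n$-categories agrees with the Periodic Table if and only if $k\geq m+2$ and $m+1\leq j\leq k$ (Theorem~\ref{trunc}). The triequivalence of \cite{cg2} corresponds to $m=0$ and $j=k=3$.
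\end{itemize}

The remaining results concern the algebraic tricategories used in \cite{cg2}, and treat the unstable case $m=1$, $k=2$ (Theorems~\ref{basic} and~\ref{overall}).

\begin{itemize}
\item Up to equivalence, functors are braided monoidal functors and tritransformations are monoidal natural isomorphisms. A trimodification $\alpha\to\beta$ is precisely an object $x$ of the target satisfying
\[
(\alpha_X\otimes 1_x)\circ c_{x,FX}\circ c_{FX,x}=\beta_X\otimes 1_x\quad\text{for all }X,
\]
and a perturbation is an arbitrary morphism between such objects.
\item In the bicategory used in \cite{cg2}, the hom-categories are
\[
\cat{BrMonCat}(B,C)\times\Pic(C),
\]
where $\Pic(C)$ is the groupoid of invertible objects. The comparison functor is the first projection. In particular it is not locally full, which corrects a statement in \cite[\S2.4]{cg2}.
\item Trivialising the unit constraints of functors gives a bicategory of all tricategories whose doubly degenerate part is biequivalent to $\cat{BrMonCat}$. The doubly degenerate part of the tricategory $\cat{MonBicat}$ of \cite{cg2}, with no alteration, is triequivalent to $\cat{BrMonCat}$ with its invertible 2-cells.
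\end{itemize}

The last item is a form of the pointed theorem of \cite{jpr}, placed inside the totalities of \cite{cg2,gg}; we include it because it follows quickly from the classification. The special case $\alpha=\beta$ of the displayed equation defines a M\"uger centraliser \cite{mu}, as one expects from the generalised centres of \cite{bd}.

Section~\ref{stable} treats all dimensions, and Section~\ref{doubly} treats doubly degenerate tricategories. The two sections use different definitions of weak higher category and are logically independent. We do not compare the definitions, and we do not construct a tetracategory of tricategories.

\section{Degenerate $n$-categories and the stable range}\label{stable}

In this section we show that the behaviour of triply degenerate tricategories persists exactly as far as the Periodic Table is stable. The positive part comes from the fact that products of symmetric monoidal $m$-categories are also coproducts. The negative part comes from Whitehead products.

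\subsection{Basic results}

We use the weak $n$-categories of \cite[\S6.1]{gh}. Thus $\cat{Cat}_0$ is the category of sets, and $\cat{Cat}_{n+1}$ is the $\infty$-category of categories enriched in $\cat{Cat}_n$, localised at the equivalences. It is cartesian closed. We write $\Fun(X,Y)$ for the internal hom, whose cells are the weak functors, weak transformations, and so on. We write $X^\simeq$ for the space obtained by discarding non-invertible cells, so that $\Map(X,Y)=\Fun(X,Y)^\simeq$. The $n$-groupoids are the $n$-truncated spaces. For an object $z$ of $Z$, we write $\Omega_zZ$ for $Z(z,z)$, pointed by the identity.

Fix $k\geq1$ and $m\geq 0$, and put $n=m+k$. An $n$-category $Y$ is \emph{$k$-degenerate} if it is non-empty and any two parallel $i$-cells are equivalent for $i<k$. In that case every $i$-cell with $0<i<k$ is invertible, and $Y^\simeq$ is $(k-1)$-connected.

Let $\cat{Mon}(k,m)$ be the $\infty$-category of $E_k$-algebras in $\cat{Cat}_m$, that is, of $k$-tuply monoidal $m$-categories. Write $\Map_\otimes$ for its mapping spaces, which are $m$-truncated. We quote two results.

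\begin{itemize}
\item \emph{Delooping} (\cite[\S6.3]{gh}; see also \cite[Proposition 3.2.9]{mas}). The functor $\Omega^k$ from pointed $n$-categories to $\cat{Mon}(k,m)$ has a fully faithful left adjoint $\Sigma^k$. Its essential image consists of the pointed $k$-degenerate $n$-categories.
\item \emph{Stabilisation} (\cite[Corollary 6.2.9]{gh}, \cite[Corollary 5.1.1.7]{ha}). If $k\geq m+2$, then $\cat{Mon}(k,m)$ is the $\infty$-category of commutative monoids in $\cat{Cat}_m$. In particular its finite products are coproducts.
\end{itemize}

\begin{thm}\label{split}\leavevmode
\begin{enumerate}
\item If $k\geq m+2$, then for all $A$ and $C$ in $\cat{Mon}(k,m)$ there is an equivalence of $n$-categories
\[
\Map_\otimes(A,C)\times\Sigma^kC\;\simeq\;\Fun(\Sigma^kA,\Sigma^kC)
\]
under which evaluation at the base point is the second projection.
\item If $k\leq m+1$, there are $A$ and $C$ for which no such equivalence exists.
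\end{enumerate}
\end{thm}

For example, take $m=0$ and $n\geq2$. The theorem says that between $n$-degenerate $n$-categories the functors are, up to equivalence, the homomorphisms of commutative monoids. The top-dimensional cells are the elements of the target, and there is nothing in between.

Throughout the proofs we put
\[
X=\Sigma^kA,\qquad Y=\Sigma^kC,\qquad P=\Map_*(X,Y)\simeq\Map_\otimes(A,C).
\]
Evaluation at the base point gives a fibre sequence (compare \cite{bs,fr})
\begin{equation}\label{fib}
P\longrightarrow\Map(X,Y)\longrightarrow Y^\simeq .
\end{equation}
This sequence only sees invertible cells, so we need two lemmas to control the others.

\subsection{Functors and higher morphisms}

The first lemma is standard; we include the argument.

\begin{lem}\label{pointwise}
Let $K$ and $Z$ be $n$-categories. A cell of positive dimension in $\Fun(K,Z)$ is invertible if its components at all the objects of $K$ are invertible.
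\end{lem}

\begin{proof}
A cell in a limit of $n$-categories is invertible if and only if its projections are. So the class of $K$ for which the lemma holds is closed under colimits, and it suffices to treat the free $i$-cell $K=D_i$. The case $i=0$ is trivial.

For $i>0$ the objects of $D_i$ are $0$ and $1$, with hom $D_{i-1}$. The hom from $F$ to $G$ in $\Fun(D_i,Z)$ is the pullback
\[
Z(F0,G0)\times_{\Fun(D_{i-1},\,Z(F0,G1))}Z(F1,G1).
\]
This is the usual decomposition of a product of two suspensions; see \cite[\S4]{rezk}, and \cite{hau} for the comparison of models. Cells of dimension at least $2$ are now covered by the remark about limits. If a 1-cell has invertible components, then composition with it is an equivalence on all three terms of each such pullback. It is therefore an equivalence on the pullbacks, and the 1-cell is invertible.
\end{proof}

\begin{lem}\label{recognise}
Let $\Phi\colon Z\to Z'$ be a functor between $n$-categories. Suppose that
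\begin{enumerate}
\item all $i$-cells of $Z$ and $Z'$ with $0<i<k$ are invertible;
\item $\pi_{k-1}(Z^\simeq,z)$ is trivial for every object $z$;
\item $\Phi^\simeq$ is an equivalence, and so is $\Omega^k_z\Phi$ for every object $z$.
\end{enumerate}
Then $\Phi$ is an equivalence.
\end{lem}

\begin{proof}
We use induction on $k$. The functor is essentially surjective, so we must show that each $Z(z,z')\to Z'(\Phi z,\Phi z')$ is an equivalence. If $z$ and $z'$ are not equivalent, then $k>1$ by (2), and both sides are empty by (1) and (3). So it suffices to consider $\Omega_z\Phi$.

For $k=1$ this is an equivalence by (3). For $k>1$ we have $(\Omega_zZ)^\simeq=\Omega_z(Z^\simeq)$, and likewise for $Z'$. Every object of $\Omega_zZ$ is invertible, so it can be moved to the identity by composing with its inverse. Hence $\Omega_z\Phi$ satisfies the hypotheses for $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}, part 1]
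Pointed $k$-degenerate $n$-categories are closed under finite products. By delooping and stabilisation, for any such $K$ the restriction map
\begin{equation}\label{coprod}
\Map_*(K\times X,Y)\longrightarrow\Map_*(K,Y)\times\Map_*(X,Y)
\end{equation}
is an equivalence. Applying this with $Y$ in place of both $K$ and $X$, we obtain a pointed functor $\mu\colon Y\times Y\to Y$ which restricts to the identity on each factor. Define
\[
\Phi\colon P\times Y\longrightarrow\Fun(X,Y),\qquad \Phi(f,y)=\mu(y,f(-)).
\]
Its composite with evaluation at the base point is the projection to $Y$.

We claim that $\Map(K,\Phi)$ is an equivalence for every pointed $k$-degenerate $K$. Since $P$ is $m$-truncated and $k>m$, each $\Omega^k_fP$ is trivial. By the delooping adjunction, the fibres of the evaluation $\Map(K,P)\to P$ are then contractible. So $\Map(K,\Phi)$ is a map
\[
P\times\Map(K,Y)\longrightarrow\Map(K\times X,Y)
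\]
over the connected space $Y^\simeq$. On the fibre over the base point it sends $(f,g)$ to $\mu\circ(g\times f)$. This is a section of the equivalence \eqref{coprod}, and the claim follows.

We now check the hypotheses of Lemma~\ref{recognise}. Condition (1) is clear for $P\times Y$, and holds for $\Fun(X,Y)$ by Lemma~\ref{pointwise}. Condition (2) holds because $Y^\simeq$ is $(k-1)$-connected and $P$ is $m$-truncated with $m<k-1$.

Taking $K$ to be a point shows that $\Phi^\simeq$ is an equivalence. Next take $K=\Sigma^kA'$, and pass to the fibres of $\Map(K,-)\to(-)^\simeq$ over $z$ and $\Phi z$. This shows that $\Map_\otimes(A',\Omega_z^k\Phi)$ is an equivalence for all $A'$. By the Yoneda lemma $\Omega_z^k\Phi$ is an equivalence, so (3) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}, part 2]
The hypothesis says that $2k-1\leq n$. Let $X$ and $Y$ be the $n$-truncations of $S^k$ and $S^k\vee S^k$. These are pointed $k$-degenerate $n$-groupoids. Let $f,g\colon X\to Y$ be induced by the two inclusions. We show that
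\begin{equation}\label{noninj}
\pi_{k-1}(P,f)\longrightarrow\pi_{k-1}(\Map(X,Y),f)\quad\text{is not injective.}
\end{equation}

If $k=1$, the elements $f$ and $gfg^{-1}$ of the free group $\pi_1Y$ are distinct but freely homotopic. If $k\geq2$, the connecting homomorphism of \eqref{fib},
\[
\pi_kY\longrightarrow\pi_{k-1}(P,f)\cong\pi_{2k-1}Y,
\]
is up to sign the Whitehead product with $f$ \cite{wh}. The product $[f,g]$ is non-zero in $\pi_{2k-1}(S^k\vee S^k)$, which is $\pi_{2k-1}Y$ since $2k-1\leq n$. This proves \eqref{noninj}.

An equivalence as in part 1 would provide a retraction of $P\to\Map(X,Y)$, contradicting \eqref{noninj}.
\end{proof}

\subsection{Overall structure}

For $j\geq1$ we form a $j$-dimensional totality $\cat{Deg}(k,n)_j$. Take the full subcategory of $\cat{Cat}_n$ on the $k$-degenerate $n$-categories, and replace each mapping space by its $(j-1)$-truncation. Thus we keep the invertible higher morphisms up to dimension $j$, and identify $j$-cells when they are equivalent. This is the homotopy-invariant counterpart of the truncations in \cite{cg2}, where the higher cells are simply discarded.

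\begin{thm}\label{trunc}
The functor $\Sigma^k\colon\cat{Mon}(k,m)\to\cat{Deg}(k,n)_j$ is an equivalence if and only if
\[
k\geq m+2\qquad\text{and}\qquad m+1\leq j\leq k .
\]
\end{thm}

\begin{proof}
The functor is always essentially surjective, so the question is whether
\[
P\longrightarrow\tau_{\leq j-1}\Map(X,Y)
\]
is an equivalence for all $X$ and $Y$. Under the stated conditions we have $\Map(X,Y)\simeq P\times Y^\simeq$, where $P$ is $(j-1)$-truncated and $Y^\simeq$ is $(j-1)$-connected. So the answer is yes. Otherwise we are in one of three cases.
\begin{itemize}
\item If $j\leq m$, take $X=K(\Z,k)$ and $Y=K(\Z,n)$. Then $\pi_mP\cong H^k(X;\Z)\cong\Z$, so $P$ is not $(j-1)$-truncated.
\item If $j>k$, take $X$ to be a point and $Y=K(\Z,k)$. Then $P$ is contractible, but $\tau_{\leq j-1}\Map(X,Y)\simeq Y$ is not.
\item If $k\leq m+1\leq j$, then $k-1\leq j-1$, so \eqref{noninj} persists after truncation.\qedhere
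\end{itemize}
\end{proof}

For $m=0$ and $k=3$ we get an equivalence in dimension $3$ and none in dimension $4$, as in \cite{cg2}. For $m=1$ and $k=2$ no truncation works. We now examine that case in detail.

\section{Doubly degenerate tricategories}\label{doubly}

From now on, tricategories and their morphisms are the fully weak algebraic ones of \cite{gur}. A tricategory is \emph{doubly degenerate} if it has exactly one object and exactly one 1-cell. Its 2-cells and 3-cells then form a monoidal category.

\subsection{Overview}

A functor between doubly degenerate tricategories carries a long list of extra data \cite[\S2.2]{cg2}. We will see that only one item matters, namely the unit constraint $\iota$, which is an invertible object of the target. If $\iota$ is trivial, then all the other data can be trivialised, and what remains is a braided monoidal functor.

On the other hand $\iota$ is arbitrary. For every invertible object $p$ we construct a twist $t_p$ of the identity functor whose unit constraint is $p$. The 2-cells used in \cite{cg2} are too strict to connect $t_p$ to the identity, which accounts for the factor $\Pic(C)$. General tritransformations do connect them.

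Trimodifications introduce a second phenomenon. Such a cell has a component $x$, which is an object of the target. Its naturality requires $x$ to pass over each $FX$ on one side of an equation and under it on the other, so the double braiding appears. For invertible $x$ this is the algebraic form of the Whitehead product used in Section~\ref{stable}.

\subsection{Basic results}

We use three totalities.

\begin{itemize}
\item $\cat{Tricat}_2$ is the bicategory of \cite[\S2]{gg}, restricted to weak functors; it is the one written $\widetilde{\cat{Tricat}}$ in \cite{cg2}. Its 2-cells $F\to G$ are the \emph{ico-icons}. These consist of icons $\alpha$ between the functors on hom-bicategories, and 3-cells $M\colon\iota^F\to\iota^G$ and $\Pi\colon\chi^F\to\chi^G$. There are four axioms: naturality of $\Pi$, and compatibility with $\gamma$, $\delta$ and $\omega$.
\item $\cat{MonBicat}$ is the tricategory of one-object tricategories, functors, monoidal transformations and monoidal modifications \cite[\S3.2]{cg2}, \cite{gg}. An invertible ico-icon between such functors amounts to a monoidal transformation with identity components, and this transformation is an equivalence \cite{gg}.
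\item For a Gray-category $T$, $\cat{Tricat}(S,T)$ is the Gray-category of functors, tritransformations, trimodifications and perturbations \cite{gps,gur}.
\end{itemize}

The adjoint inverses which accompany $\chi$, $\iota$ and tritransformations play no part in the axioms we use. Different choices give isomorphic results, and we suppress them.

Let $C$ be a strict monoidal category with unit $I$ and braiding $c$. We write the tensor product of objects by juxtaposition. There is a doubly degenerate Gray-category $\Sigma^2C$ whose 2-cells compose along the 1-cell by $\otimes$, and along the object by $X\boxtimes Y=XY$. The constraint for $\boxtimes$ is
\begin{equation}\label{inter}
1\otimes c_{Y,X'}\otimes1\colon(X\boxtimes Y)(X'\boxtimes Y')\longrightarrow XX'\boxtimes YY',
\end{equation}
and all other constraints are identities. Every doubly degenerate Gray-category has this form \cite{gps}.

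Elements of the commutative monoid $C(I,I)$ are called \emph{scalars}; they commute with all morphisms. Each endomorphism of an invertible object $p$ is multiplication by a unique scalar. We write $s(p)$ for the scalar $c_{p,p}$. It takes the same value on $p$ and on any inverse of $p$ \cite{js}. The groupoid of invertible objects and isomorphisms is $\Pic(C)$.

Let $\cat{Br}$ be the 2-category of strict monoidal categories with a braiding, braided strong monoidal functors which preserve the unit strictly, and monoidal transformations. Its inclusion in $\cat{BrMonCat}$ is a biequivalence. The 1-cells and 2-cells of $\cat{Br}$ give \emph{standard} cells as follows.

\begin{itemize}
\item A 1-cell $(F,\varphi)$ gives a functor $\Sigma^2F$. It has $\chi=\iota=I$, the naturality isomorphism of $\chi$ is $\varphi$, and $\omega,\gamma,\delta$ are identities.
\item A 2-cell $\alpha$ gives an ico-icon $\Sigma^2\alpha$ with $M=\Pi=1$. If $\alpha$ is invertible, this is also a monoidal transformation and a tritransformation.
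\end{itemize}

The axioms for these cells are checked below. Standard cells are closed under composition, and compose as in $\cat{Br}$, since all the extra 3-cells in the formulae for composites are identities.

\begin{thm}\label{basic}
Let $B$ and $C$ be objects of $\cat{Br}$.
\begin{enumerate}
\item Every doubly degenerate tricategory is equivalent in $\cat{Tricat}_2$, and hence biequivalent in $\cat{MonBicat}$, to one of the form $\Sigma^2C'$.
\item Sending a functor to its underlying monoidal functor and its unit constraint, and an ico-icon $(\alpha,M,\Pi)$ to $(\alpha,M)$, gives an equivalence
\[
\cat{Tricat}_2(\Sigma^2B,\Sigma^2C)\simeq\cat{BrMonCat}(B,C)\times\Pic(C).
\]
\item Every functor $\Sigma^2B\to\Sigma^2C$ is equivalent in $\cat{MonBicat}$ to a standard one. Every tritransformation between standard functors is isomorphic, by a monoidal modification, to a unique standard one.
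\item For invertible 2-cells $\alpha,\beta\colon F\to G$ of $\cat{Br}$, a trimodification $\Sigma^2\alpha\to\Sigma^2\beta$ is precisely an object $x$ of $C$ such that
\begin{equation}\label{mono}
(\alpha_X\otimes 1_x)\circ c_{x,FX}\circ c_{FX,x}=\beta_X\otimes 1_x\quad\text{for all }X\in B.
\end{equation}
\item A perturbation between two such trimodifications $x$ and $y$ is precisely a morphism $x\to y$ in $C$.
\end{enumerate}
\end{thm}

We prove this one dimension at a time.

\subsection{Tricategories}

We will often replace constraint cells by isomorphic ones.

\begin{lem}\label{replace}
Let $F$ be a functor between doubly degenerate tricategories. Suppose given a monoidal isomorphism from its underlying monoidal functor to $F'$, and isomorphisms of objects $M\colon\iota^F\to\iota'$ and $\Pi\colon\chi^F\to\chi'$. Then $(F',\chi',\iota')$ extends to a functor for which these data form an invertible ico-icon. Similarly, the component of a monoidal transformation can be replaced by any isomorphic object.
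\end{lem}

\begin{proof}
The four ico-icon axioms define the naturality isomorphisms of $\chi'$ and the cells $\gamma',\delta',\omega'$ as conjugates of the corresponding cells for $F$. Each axiom for $F'$ is then a conjugate of the same axiom for $F$. For transformations, the axioms for a monoidal modification play the same role.
\end{proof}

\begin{lem}\label{whitehead}
Let $e\colon S\to T$ be a functor between doubly degenerate tricategories whose underlying monoidal functor is an equivalence. Then $e$ is an equivalence in $\cat{Tricat}_2$.
\end{lem}

\begin{proof}
We show that $e\circ-\colon\cat{Tricat}_2(R,S)\to\cat{Tricat}_2(R,T)$ is an equivalence for each doubly degenerate $R$. Recall that
\[
\chi^{eG}=e(\chi^G)\,\chi^e,\qquad\iota^{eG}=e(\iota^G)\,\iota^e .
\]
Each 3-cell in the data of $eG$ is obtained from the corresponding 3-cell of $G$ by applying $e$, tensoring with invertible objects, and composing with isomorphisms. Since $e$ is full and faithful, this operation is a bijection between the possible values of the two 3-cells.

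In the verification that $eG$ is a functor, the axioms for $e$ are used to rewrite each axiom for $eG$ as the image of the corresponding axiom for $G$ under an operation of the same kind. So one axiom holds if and only if the other does. The same is true of the data and axioms for an ico-icon and its whiskering by $e$. Hence $e\circ-$ is full and faithful.

Now let $H\colon R\to T$ be a functor. Choose a monoidal functor $G$ and invertible objects $\chi^G,\iota^G$, together with isomorphisms
\[
H\cong eG,\qquad\chi^H\cong e(\chi^G)\chi^e,\qquad\iota^H\cong e(\iota^G)\iota^e,
\]
the first of them monoidal. By Lemma~\ref{replace} we may assume that these are identities. The bijections above then determine the naturality isomorphisms of $\chi^G$, and after that $\omega^G,\gamma^G,\delta^G$. The axioms for $G$ follow from those for $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basic}, part 1]
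Coherence for tricategories gives a Gray-category $\mathrm{Gr}\,T$ with the same objects as $T$, and a triequivalence $\mathrm{Gr}\,T\to T$ \cite[Chapter 10]{gur}. The identity 1-cell of $\mathrm{Gr}\,T$, with all the 2-cells and 3-cells on it, forms a sub-Gray-category $\Sigma^2C'$. Lemma~\ref{whitehead} applies to the restriction $e\colon\Sigma^2C'\to T$.
\end{proof}

\subsection{Weak functors}

Consider a functor $\Sigma^2B\to\Sigma^2C$. By Lemma~\ref{replace} we may assume that its underlying monoidal functor $(F,\varphi)$ preserves the unit strictly. The remaining data are then
\begin{itemize}
\item invertible objects $\chi$ and $\iota$;
\item isomorphisms $\chi_{X,Y}\colon\chi\,FX\,FY\to F(XY)\,\chi$ making $\chi$ pseudonatural;
\item isomorphisms $\omega\colon\chi\chi\to\chi\chi$ and $\gamma,\delta\colon\chi\iota\to I$, which are required to be modifications.
\end{itemize}
Here $\delta$ is the inverse of the cell with that name in \cite{cg2}.

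The two functor axioms are displayed in \cite[Appendix A.2]{cg2}. In our case the associativity and unit constraints of both tricategories are identities, as are the naturality isomorphisms at these constraints. The first axiom has three copies of $\omega$ on one side. On the other it has two copies and the interchange
\[
c_{\chi,\chi}\colon(I\boxtimes\chi)(\chi\boxtimes I)\to(\chi\boxtimes I)(I\boxtimes\chi).
\]
So if $w$ is the scalar $\omega$, the first axiom is $w^3=w^2s(\chi)$. The second is $\delta=w\gamma$. Together they say
\begin{equation}\label{funax}
\omega=c_{\chi,\chi},\qquad\delta=s(\chi)\gamma .
\end{equation}

\begin{prop}\label{standard}
The standard data $\Sigma^2F$ define a functor. Conversely, given any functor $H\colon\Sigma^2B\to\Sigma^2C$ and any isomorphism $\theta\colon\iota^H\to I$, there is an invertible ico-icon from $H$ to a standard functor with $M=\theta$.
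\end{prop}

\begin{proof}
When $\chi=I$, pseudonaturality says that $\chi_{X,Y}$ is natural, that $\chi_{I,I}=1$, and that
\begin{multline}\label{psnat}
F(1\otimes c_{Y,X'}\otimes1)\circ\varphi_{XY,X'Y'}\circ(\chi_{X,Y}\otimes\chi_{X',Y'})\\
=\chi_{XX',YY'}\circ(\varphi_{X,X'}\otimes\varphi_{Y,Y'})\circ(1\otimes c_{FY,FX'}\otimes1).
\end{multline}
If $F$ is braided and $\chi_{X,Y}=\varphi_{X,Y}$, this follows from the associativity of $\varphi$. The identities $\omega,\gamma,\delta$ are modifications by the associativity and unit axioms for $\varphi$, and \eqref{funax} holds.

For the converse, apply Lemma~\ref{replace} to make the underlying functor $F$ strictly unital and, using $\theta$, to make $\iota=I$. Now $\gamma$ is an isomorphism $\chi\to I$. Apply the lemma again with $\Pi=\gamma$ and $M=1$, to get $\chi=I$ and $\gamma=1$. By \eqref{funax} we have $\omega=\delta=1$.

The modification axioms for $\gamma$ and $\delta$ now say that $\chi_{I,Y}=1$ and $\chi_{X,I}=1$. Putting $Y=X'=I$ in \eqref{psnat} gives $\chi_{X,Y'}=\varphi_{X,Y'}$. Putting $X=Y'=I$ then says that $F$ is braided.
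\end{proof}

Next we construct the twists. Draw $c_{V,W}$ with $V$ passing over $W$, and suppose that each tensor factor has been given a height. Call a composite of braidings \emph{layered} if, at every crossing, a higher strand passes over a strictly lower one. Two layered composites with the same permutation are isotopic braids, so they are equal \cite{js}.

\begin{lem}\label{twist}
Let $p$ be an invertible object of $C$, and choose an isomorphism $\varepsilon\colon qp\to I$. There is a functor $t_p\colon\Sigma^2C\to\Sigma^2C$ whose underlying monoidal functor is the identity, with $\chi=q$, $\iota=p$, and
\[
\chi_{X,Y}=(1_X\otimes c_{Y,q}^{-1})\circ(c_{q,X}\otimes1_Y),\qquad
\omega=c_{q,q},\qquad\gamma=\varepsilon,\qquad\delta=s(q)\varepsilon .
\]
\end{lem}

\begin{proof}
Give height $i$ to all the factors in the $i$th argument of an iterated $\boxtimes$. Give height $i+\frac12$ to the copy of $q$ which joins the arguments ending at $i$ to those starting at $i+1$. Then \eqref{inter} and all instances of $\chi_{X,Y}$ are layered, so the two sides of the pseudonaturality axiom agree.

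In the source $\chi\circ(\chi\boxtimes1)$ of $\omega$, the left-hand $q$ has height $\frac52$ and the right-hand one has height $\frac32$. In the target $\chi\circ(1\boxtimes\chi)$ these heights are reversed. Thus $\omega=c_{q,q}$ is also layered, and its modification axiom follows.

In the naturality isomorphism of $\chi\circ(\iota\boxtimes1)$ at $X$, both $q$ and $p$ pass under $X$. In that of $\chi\circ(1\boxtimes\iota)$, both pass over $X$. So $\gamma$ and $\delta$ are modifications by the naturality of $c$. Finally, \eqref{funax} holds by definition.
\end{proof}

For any functor $H$ into $\Sigma^2C$, the composite $t_pH$ has the same underlying monoidal functor as $H$, and has unit constraint $\iota^Hp$.

\subsection{Tritransformations}

We begin with ico-icons. Between standard functors, the data are a monoidal transformation $\alpha$ and scalars $M$ and $\Pi$. The naturality axiom for $\Pi$ follows from the monoidality of $\alpha$. The axiom for $\omega$ reads $\Pi^2=\Pi^2$, and the axioms for $\gamma$ and $\delta$ both read $\Pi M=1$. So we have:
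\begin{equation}\label{ico}
\text{ico-icons }\Sigma^2F\to\Sigma^2G\text{ are pairs }(\alpha,M)\in\cat{Br}(B,C)(F,G)\times\operatorname{Aut}(I).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{basic}, part 2]
For an ico-icon between arbitrary functors, the axiom for $\gamma$ shows that $\Pi\otimes M$ is invertible. Factor it as $(\Pi\otimes1)(1\otimes M)$ and as $(1\otimes M)(\Pi\otimes1)$. Tensoring with an invertible object is an equivalence, so $M$ is both split monic and split epic, and hence invertible.

Given any functor $H$, choose $p$ with $\iota^Hp\cong I$. By Proposition~\ref{standard}, $t_pH$ is isomorphic to a standard functor, so the underlying monoidal functor of $H$ is braided. The functor $W$ in the statement is therefore well defined.

Both its source and its target are disjoint unions indexed by the isomorphism classes in $\Pic(C)$. Over the class of $I$, it is an equivalence by Proposition~\ref{standard} and \eqref{ico}. Composition with $t_p$ is an equivalence by Lemma~\ref{whitehead}, and corresponds under $W$ to the equivalence $1\times(-\otimes p)$. These equivalences permute the classes transitively, so $W$ is an equivalence over every class.
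\end{proof}

We turn to general tritransformations. The Gray-category $\Sigma^2C$ has one 1-cell and identity unit constraints. So the tritransformations between functors into it are the same as the monoidal transformations, and they compose in the same way.

We only need those whose source $F$ is standard. Let the target $G$ be strictly unital on underlying monoidal categories, with constraints $\chi,\iota,\omega,\gamma,\delta$. The data are an object $a$, pseudonaturality isomorphisms $\alpha_X\colon a\,FX\to GX\,a$, and invertible modifications
\[
\Pi\colon\chi aa\to a,\qquad M\colon a\to\iota .
\]
(This $\Pi$ points in the opposite direction to that of an ico-icon.) Using \eqref{inter}, the three axioms in \cite[\S3.2]{cg2} become
\begin{align}
\Pi\circ(1_\chi\otimes\Pi\otimes1_a)&=\Pi\circ(1_{\chi a}\otimes\Pi)\circ(1_\chi\otimes c_{\chi,a}\otimes1_{aa})\circ(\omega\otimes1_{aaa}),\label{t1}\\
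\Pi\circ(1_\chi\otimes c_{a,a})&=(\gamma\otimes1_a)\circ(1_\chi\otimes c_{a,\iota})\circ(1_{\chi a}\otimes M),\label{t2}\\
\Pi&=(\delta\otimes1_a)\circ(1_\chi\otimes c_{\iota,a}^{-1})\circ(1_{\chi a}\otimes M).\label{t3}
\end{align}

\begin{prop}\label{montrans}
Every monoidal transformation between standard functors is isomorphic to a standard one, and so is an equivalence. There is a monoidal modification $\Sigma^2\alpha\to\Sigma^2\beta$ only if $\alpha=\beta$, and then it is the identity.
\end{prop}

\begin{proof}
Replace $a$ by $I$ along $M$, so that $M=1$. Then \eqref{t2} gives $\Pi=1$, and \eqref{t1} and \eqref{t3} hold trivially. Pseudonaturality says that $\alpha$ is a monoidal natural isomorphism, and the modification axiom for $\Pi$ repeats this condition.

A monoidal modification between standard transformations is a scalar. Compatibility with $M$ forces it to be $1$, and the modification axiom then says that $\alpha_X=\beta_X$.
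\end{proof}

\begin{lem}\label{untwist}
There is an equivalence $u_p\colon1\to t_p$ in $\cat{MonBicat}(\Sigma^2C,\Sigma^2C)$, given by
\[
a=p,\qquad\alpha_X=c_{p,X},\qquad\Pi=\varepsilon\otimes1_p,\qquad M=1_p .
\]
\end{lem}

\begin{proof}
Pseudonaturality is a hexagon axiom for $c$, and $M$ is trivially a modification. For $\Pi$, give height $i+\frac12$ to the copy of $p$ belonging to the $i$th argument. The naturality isomorphism $qppXY\to XYqpp$ of $\chi\circ(u_p\boxtimes u_p)$ is then layered. In it, $q$ and the first $p$ pass together over $X$ and under $Y$, while the second $p$ passes over both, as it does in $\alpha_{XY}$. So $\Pi$ is a modification by the naturality of $c$.

By the hexagon axiom, the right-hand side of \eqref{t1} is
\[
(\varepsilon\otimes\varepsilon\otimes1_p)\circ(c_{q,qp}\otimes1_{pp}).
\]
Naturality gives $(\varepsilon\otimes1_q)\circ c_{q,qp}=1_q\otimes\varepsilon$, so this equals the left-hand side. Both sides of \eqref{t2} equal $s(p)\,\varepsilon\otimes1_p$. The right-hand side of \eqref{t3} is $s(q)s(p)^{-1}\,\varepsilon\otimes1_p$, which is $\Pi$. Thus $u_p$ is a monoidal transformation.

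The functor $t_qt_p$ has unit constraint $pq\cong I$, so it is isomorphic to a standard functor. By Proposition~\ref{montrans}, the composite
\[
1\xrightarrow{\;u_p\;}t_p\xrightarrow{\;u_qt_p\;}t_qt_p
\]
is an equivalence. So $u_p$ has a left inverse up to isomorphism, and $u_qt_p$ has a right inverse. Applying the first conclusion to $q$ and whiskering shows that $u_qt_p$ also has a left inverse. It is therefore an equivalence, and hence so is $u_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{basic}, part 3]
Given $H$, choose $p$ with $\iota^Hp\cong I$. Then $H$ is equivalent to $t_pH$ by Lemma~\ref{untwist}, and $t_pH$ is isomorphic to a standard functor by Proposition~\ref{standard}. The statement about tritransformations is Proposition~\ref{montrans}.
\end{proof}

\subsection{Trimodifications and perturbations}

\begin{proof}[Proof of Theorem~\ref{basic}, parts 4 and 5]
A trimodification $\Sigma^2\alpha\to\Sigma^2\beta$ consists of an object $x$ and an invertible modification
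\[
(-\boxtimes x)\circ\alpha\longrightarrow\beta\circ(x\boxtimes-),
\]
subject to two axioms \cite[\S3.1 and Appendix A.4]{cg2}. The only component of this modification is an automorphism $\xi$ of $x$. All the cells $\Pi$ and $M$ are identities, so the two axioms read $\xi^2=\xi$ and $\xi=1$.

It remains to express that $\xi=1$ is a modification. This says that the two composite transformations have the same naturality isomorphisms. By \eqref{inter}, the transformation $-\boxtimes x$ has naturality isomorphism $c_{x,GX}$ at $GX$, while $x\boxtimes-$ has naturality isomorphism $c_{FX,x}^{-1}$ at $FX$. The condition is therefore
\[
c_{x,GX}\circ(1_x\otimes\alpha_X)=(\beta_X\otimes1_x)\circ c_{FX,x}^{-1}.
\]
By the naturality of $c$, this is \eqref{mono}.

A perturbation is a morphism $\sigma\colon x\to y$ satisfying one axiom, which says that $\sigma$ commutes with the cells $\xi$. These are identities, so the axiom always holds.
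\end{proof}

\subsection{Overall structure}

We now assemble the classification into statements about totalities. We need two more constructions.

Let $\mathcal Z(B,C)$ be the following Gray-category. Its objects are the 1-cells $B\to C$ of $\cat{Br}$, and its 1-cells are the monoidal natural isomorphisms. The hom-category from $\alpha$ to $\beta$ is the full subcategory of $C$ on the objects satisfying \eqref{mono}. Its 2-cells and 3-cells compose as in $\Sigma^2C$. That these composites satisfy \eqref{mono} will follow from the identification with trimodifications.

For an invertible object $x$, write
\[
c_{x,Y}\circ c_{Y,x}=\kappa^x_Y\otimes1_x .
\]
By the hexagon axioms, $\kappa^x$ is a monoidal automorphism of the identity of $C$, and $\kappa^{xy}=\kappa^x\kappa^y$.

The second construction removes the factor $\Pic(C)$. It applies to arbitrary tricategories.

\begin{Def}
A \emph{normalised functor} is a functor $F$ such that $F(I_b)=I_{Fb}$ for each object $b$, equipped with invertible 3-cells $\theta^F_b\colon\iota^F_b\to1$. An ico-icon $F\to G$ between normalised functors is \emph{normalised} if $\theta^G\circ M=\theta^F$.
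\end{Def}

\begin{lem}
Tricategories, normalised functors and normalised ico-icons form a bicategory $\cat{NTricat}$, with composition inherited from $\cat{Tricat}_2$.
\end{lem}

\begin{proof}
Identity functors have $\theta=1$. For a composite, let $\theta^{GF}$ be
\[
G\iota^F\circ\iota^G\xrightarrow{\;G\theta^F*\theta^G\;}G1\circ1\cong1 .
\]
Vertical composites of normalised ico-icons are clearly normalised.

Let $(\alpha,M,\Pi)\colon F\to F'$ and $(\beta,M',\Pi')\colon G\to G'$ be normalised. By \cite[\S2]{gg}, the unit component of their horizontal composite is $(G'M\circ\beta_{\iota^F})*M'$. Naturality of $\beta$ gives
\[
G'\theta^{F'}\circ G'M\circ\beta_{\iota^F}=G'\theta^F\circ\beta_{\iota^F}=\beta_1\circ G\theta^F .
\]
Together with $\theta^{G'}M'=\theta^G$ and the unit axiom for the icon $\beta$, this shows that the horizontal composite is normalised.

The unit components of the associativity and unit constraints of $\cat{Tricat}_2$ are coherence cells of hom-bicategories and of the functors between them. To see that they are normalised, we may by naturality take every $\iota$ to be an identity. The required equations then hold by coherence for functors of bicategories. The bicategory axioms are inherited.
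\end{proof}

We add ``$(2)$'' to the name of a totality to denote its full substructure on the doubly degenerate tricategories. We write $\cat{Br}^{\cong}$ for $\cat{Br}$ with only its invertible 2-cells, regarded as a tricategory with identity 3-cells.

\begin{thm}\label{overall}\leavevmode
\begin{enumerate}
\item $\cat{Tricat}(\Sigma^2B,\Sigma^2C)$ is triequivalent to $\mathcal Z(B,C)$.
\item Standard tritransformations $\Sigma^2\alpha,\Sigma^2\beta\colon\Sigma^2F\to\Sigma^2G$ are equivalent if and only if $\beta=\alpha\circ\kappa^xF$ for some invertible object $x$ of $C$.
\item The forgetful functor $\cat{Tricat}_2(\Sigma^2B,\Sigma^2C)\to\cat{BrMonCat}(B,C)$ is essentially surjective. It is faithful if and only if $\operatorname{Aut}(I)$ is trivial in $C$. It is full if and only if every invertible object of $C$ is isomorphic to $I$.
\item $\Sigma^2\colon\cat{Br}\to\cat{NTricat}(2)$ is a biequivalence.
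\item $\Sigma^2\colon\cat{Br}^{\cong}\to\cat{MonBicat}(2)$ is a triequivalence.
\end{enumerate}
\end{thm}

\begin{proof}
1. The standard functors and standard tritransformations, with all trimodifications and perturbations between them, form a sub-Gray-category. The components of trimodifications and perturbations compose as in $\Sigma^2C$. So by Theorem~\ref{basic}(4,5) this sub-Gray-category is $\mathcal Z(B,C)$. An invertible monoidal modification is an invertible trimodification with component $I$. Hence the inclusion is a triequivalence by Theorem~\ref{basic}(3).

2. If the trimodification $x$ is an equivalence, then $x$ is an invertible object. For invertible $x$, equation \eqref{mono} says that $\beta=\alpha\circ\kappa^xF$. In that case an inverse of $x$ satisfies \eqref{mono} with $\alpha$ and $\beta$ exchanged, so $x$ is an equivalence by Theorem~\ref{basic}(5).

3. By Theorem~\ref{basic}(2), this functor is the projection from a product with $\Pic(C)$. The other factor is non-empty, since it contains the constant functor at $I$. Every automorphism group in $\Pic(C)$ is isomorphic to $\operatorname{Aut}(I)$, and the claims follow.

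4. We give standard functors the normalisation $\theta=1$. Then $\Sigma^2$ is a strict functor. It is locally essentially surjective by Proposition~\ref{standard}, and locally full and faithful by \eqref{ico}.

Let $T$ be doubly degenerate, and take $e\colon\Sigma^2C\to T$ as in the proof of Theorem~\ref{basic}(1). Choose an invertible $p$ such that $e(p)\iota^e$ is isomorphic to the unit. Replacing $e$ by $et_p$, we may assume that $e$ is normalised.

Since $e$ is full and faithful on 3-cells, $\theta^G\mapsto\theta^{eG}$ is a bijection between the normalisations of a functor $G$ and those of $eG$. For the same reason, an ico-icon is normalised if and only if its whiskering by $e$ is. So the equivalences $e\circ-$ of Lemma~\ref{whitehead} induce equivalences on the hom-categories of $\cat{NTricat}(2)$. Thus $e$ is an equivalence there.

5. The constraint cells of $\cat{MonBicat}$ at standard cells are identities, so $\Sigma^2$ is a strict functor. It is locally a biequivalence by Theorem~\ref{basic}(3) and Proposition~\ref{montrans}. Every object is biequivalent to one in its image by Theorem~\ref{basic}(1).
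\end{proof}

\begin{rem}
For an explicit failure of local fullness, let $C$ be the discrete category on the group $\Z/2$, with non-trivial object $p$. The functors $1$ and $t_p$ have the same underlying braided monoidal functor. There is no ico-icon between them, because there is no morphism $I\to p$.
\end{rem}

\begin{rem}
Passing to equivalence classes of tritransformations does not recover $\cat{Br}^{\cong}$ either. Let $C$ have object set $\Z/3$, with automorphism group $\Z/3$ at each object and no other morphisms. Let the tensor product be addition, and put $c_{x,y}=xy$. The identity functor has three monoidal automorphisms, namely the homomorphisms $\Z/3\to\Z/3$. Since $\kappa^x_y=2xy$, each of them is some $\kappa^x$. By Theorem~\ref{overall}(2), all three give equivalent tritransformations. This is the algebraic counterpart of the case $m=1$, $j=k=2$ of Theorem~\ref{trunc}.
\end{rem}

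\end{document}
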